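\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\R{\mathbb R}
\def\Vol{\operatorname{Vol}}

\title{The Regge symmetry, the cosine law, and the Regge action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Regge symmetry is a linear change of the edge lengths of a tetrahedron
that preserves the volume and changes the dihedral angles by the same linear map.
We give a short proof in Euclidean, spherical, and hyperbolic geometry.
The cosine law shows that two of the dihedral angles are preserved.
This alone forces the invariance of the Regge action, whose gradient consists of all six angles.
\end{abstract}

\maketitle

\section{Introduction}
This note contains a short self-contained proof of the \emph{Regge symmetry}, which is the following statement.

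\begin{thm}
\label{thm:Regge}
Consider a spherical, hyperbolic, or Euclidean tetrahedron $\Delta = F_1F_2KL$ with edge lengths
\[
x = |F_1F_2|, \quad y = |KL|, \quad a = |F_1K|, \quad b = |F_2K|, \quad c = |F_2L|, \quad d = |F_1L|,
\]
and with dihedral angles $\phi, \psi, \alpha, \beta, \gamma, \delta$ at these edges.
Put $s = \frac{a+b+c+d}2$ and $\sigma = \frac{\alpha+\beta+\gamma+\delta}2$.
Then the same space contains a tetrahedron $\bar\Delta$ whose edge lengths, in the same order, are
$x$, $y$, $s-a$, $s-b$, $s-c$, $s-d$.
It has the following properties.
\begin{enumerate}
\item
Its dihedral angles at the edges $x$ and $y$ are $\phi$ and $\psi$.
\item
Its dihedral angles at the edges $s-a$, $s-b$, $s-c$, $s-d$ are
$\sigma-\alpha$, $\sigma-\beta$, $\sigma-\gamma$, $\sigma-\delta$.
\item
$\Vol(\bar\Delta) = \Vol(\Delta)$.
\end{enumerate}
\end{thm}

As usual, a tetrahedron is the convex hull of four non-coplanar points.
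Its dihedral angles, and in the spherical case also its edge lengths, lie in $(0,\pi)$.

Ponzano and Regge \cite{PR} found the Euclidean case while studying $6j$-symbols and checked it by direct calculation.
For the relation to $6j$-symbols see also Roberts \cite{Rob99} and Taylor and Woodward \cite{TW05}.
Mohanty \cite{Moh03} showed that the hyperbolic Regge symmetry is a scissors congruence.
Boalch \cite{Boa07} related the symmetry to the Painlev\'e~VI equation,
and Rudenko \cite{Rud19} explained it by means of rational elliptic surfaces.

The closest earlier work, and the simplest proof of the whole theorem that we know of, is by Akopyan and Izmestiev \cite{AI19}.
They deduce the existence of $\bar\Delta$ and part (1) from Ivory's lemma
for a degenerate family of confocal quadrics, which they quote in each of the three geometries.
For part (2) they establish a further linear symmetry, of the logarithms of tangents of halves of the face angles,
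and transfer it to the dihedral angles by the half-side formulas in the vertex links.
Part (3) then comes from the Schl\"afli formula in the curved spaces and from the affine part of Ivory's lemma in the Euclidean space.

The proof below needs no conics or quadrics, no symmetry of the face angles, and no half-side formulas.
Its only trigonometric computation is Lemma \ref{lem:Hinge}, which gives the existence of $\bar\Delta$ and part (1).
The main observation is that no second computation is necessary.
By the Schl\"afli formula, the dihedral angles are the partial derivatives of a single function $S$ of the edge lengths, the Regge action.
Part (1) says that $S(\bar\Delta) - S(\Delta)$ does not change when $x$ and $y$ vary.
So we can evaluate this difference by collapsing both tetrahedra to triangles, and it turns out to be zero.
Differentiating the identity $S(\bar\Delta) = S(\Delta)$ gives part (2),
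and in the curved spaces the identity itself then gives part (3).

The function $S$ is well known, see \cite{Reg61, PR, TW05} and \cite[Section 2]{Luo08}.
Its invariance is a known consequence of the theorem (compare \cite[Theorem 9]{Rob99}); here the implication is reversed.
From \cite{AI19} we keep the construction of $\bar\Delta$ from two triangles and a dihedral angle,
the use of half-angle formulas, the idea of integrating the Schl\"afli formula from a degenerate tetrahedron,
and the expression of the Euclidean volume through two face areas.

\section{The cosine law and the Regge action}
Let $\kappa = 1, 0, -1$ be the curvature of the space. Put, respectively,
\[
[t] = \sin\frac t2, \qquad [t] = \frac t2, \qquad [t] = \sinh\frac t2.
\]
In each case $[p]^2 - [q]^2 = [p+q][p-q]$, and $[t]$ is positive and strictly increasing on the range of possible edge lengths.

\subsection{The sixth edge}
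Real numbers $p, q, r$ are the side lengths of a non-degenerate triangle exactly when
\begin{equation}
\label{eqn:Triangle}
|p-q| < r < p+q \quad \text{and, if } \kappa = 1, \quad p+q+r < 2\pi.
\end{equation}
In all three geometries the cosine law for the angle $\omega$ between $p$ and $q$ can be written in the half-angle form
\begin{equation}
\label{eqn:Cosine}
\sin^2\frac\omega2 = \frac{[r+p-q][r-p+q]}{[2p][2q]}, \qquad
\cos^2\frac\omega2 = \frac{[p+q+r][p+q-r]}{[2p][2q]}.
\end{equation}
Any two triangles $F_1F_2K$ and $F_1F_2L$, joined along their common side at an angle $\phi \in (0,\pi)$, span a tetrahedron.
The next lemma computes its sixth edge.

\begin{lem}
\label{lem:Hinge}
In the notation of Theorem \ref{thm:Regge}, every tetrahedron satisfies
\begin{equation}
\label{eqn:Hinge}
[y]^2 = [a-d]^2 + \frac{P + Q - 2\sqrt{PQ}\,\cos\phi}{[2x]^2},
\end{equation}
where
\begin{align*}
P &= [a+b-x]\,[x-a+b]\,[c+d+x]\,[x-c+d],\\
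Q &= [c+d-x]\,[x+a-b]\,[a+b+x]\,[x+c-d].
\end{align*}
\end{lem}
\begin{proof}
The face angles $\lambda = \angle F_2F_1K$, $\mu = \angle F_2F_1L$, $\omega = \angle KF_1L$ at the vertex $F_1$
obey the spherical cosine law $\cos\omega = \cos\lambda\cos\mu + \sin\lambda\sin\mu\cos\phi$. Equivalently,
\[
\sin^2\frac\omega2 = u^2 + v^2 - 2uv\cos\phi, \quad \text{where} \quad
u = \sin\frac\lambda2\cos\frac\mu2, \quad v = \cos\frac\lambda2\sin\frac\mu2.
\]
Multiply this by $N = [2a][2d][2x]^2$.
By \eqref{eqn:Cosine} we have $Nu^2 = P$, $Nv^2 = Q$, and $N\sin^2\frac\omega2 = [2x]^2\bigl([y]^2 - [a-d]^2\bigr)$.
\end{proof}

\subsection{The Regge action}
A tetrahedron is determined up to isometry by the vector $\ell = (x,y,a,b,c,d)$.
These vectors form an open set $U \subset \R^6$,
on which the volume and the vector $\theta = (\phi,\psi,\alpha,\beta,\gamma,\delta)$ are smooth functions.
We use the following classical fact, see \cite{Mil94}. A proof is recalled in Section \ref{sec:Schlaefli}.

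\begin{thm}[Schl\"afli]
\label{thm:Schlaefli}
For $\kappa = 1, 0, -1$ one has $\sum_{i=1}^6 \ell_i\, d\theta_i = 2\kappa\, d\Vol$ on $U$.
\end{thm}

The \emph{Regge action} is the function
\[
S = \langle \ell, \theta \rangle - 2\kappa\Vol
\]
on $U$. Theorem \ref{thm:Schlaefli} says that $dS = \sum_i \theta_i\, d\ell_i$, that is,
\begin{equation}
\label{eqn:Gradient}
\nabla S = \theta.
\end{equation}
We will need one boundary value of $S$.

\begin{lem}
\label{lem:Collapse}
Suppose that $a-b > |c-d|$.
Then $\Delta$ can be deformed by keeping $a, b, c, d, \phi$ fixed and letting $x$ decrease to $a-b$.
Under this deformation $S \to \pi(a+c)$.
\end{lem}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[font=\small]
\draw (0,0) node[left] {$F_1$} -- node[above] {$a$} (4.3,0.9) node[right] {$K$}
 -- node[right] {$y$} (2.9,-1.9) node[below] {$L$} -- node[below left] {$d$} (0,0);
\draw (0,0) -- node[below] {$x$} (2.2,0) node[below left] {$F_2$} -- node[below] {$b$} (4.3,0.9);
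\draw (2.2,0) -- node[right] {$c$} (2.9,-1.9);
\draw[->] (5.2,-0.5) -- (6.2,-0.5);
\begin{scope}[xshift=7.3cm]
\draw (0,0) node[left] {$F_1$} -- (4.4,0) node[right] {$K$}
 -- node[right] {$\psi=0$} (2.9,-1.9) node[below] {$L$} -- node[below left] {$\delta=0$} (0,0);
\draw (2.1,0) node[above] {$F_2$} -- node[right,pos=0.35] {$\gamma=\pi$} (2.9,-1.9);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Collapsing a tetrahedron to a triangle.}
\label{fig:Collapse}
\end{figure}

\begin{proof}
By \eqref{eqn:Triangle}, the triangles $F_1F_2K$ and $F_1F_2L$ continue to exist while $x$ decreases to $a-b$,
and only the first of them degenerates in the limit.
Keep the point $F_1$ and the two half-planes containing these triangles fixed.
In the limit $F_2$ lies inside the segment $F_1K$, and $L$ is not on its line.
So $\Delta$ collapses to the triangle $F_1KL$, divided by $F_2L$ into two non-degenerate faces, see Figure \ref{fig:Collapse}. Hence
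\[
\Vol \to 0, \qquad \gamma \to \pi, \qquad \delta \to 0, \qquad \psi \to 0.
\]
In particular, if $n$ is the outward unit normal of $F_1F_2L$,
then those of $F_2KL$ and $F_1KL$ tend to $n$ and $-n$.
The remaining face $F_1F_2K$ has a fixed outward normal and forms the angle $\phi$ with $F_1F_2L$.
Therefore $\beta \to \phi$ and $\alpha \to \pi - \phi$, and
\[
S \to (a-b)\phi + a(\pi-\phi) + b\phi + c\pi = \pi(a+c). \qedhere
\]
\end{proof}

\section{Dihedral angles}
Denote by $R$ the linear map
\[
R(x,y,a,b,c,d) = (x,y,s-a,s-b,s-c,s-d).
\]
It is an orthogonal involution, since it is the identity on the subspace $a=b=c=d$ and minus the identity on the orthogonal complement.
It interchanges $a+b$ with $c+d$ and reverses the sign of the difference of any two of $a,b,c,d$.
It also commutes with every relabeling of the vertices that preserves the pair of edges $\{F_1F_2, KL\}$.

\begin{proof}[Proof of Theorem \ref{thm:Regge}, existence of $\bar\Delta$ and part (1)]
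The map $R$ permutes the inequalities \eqref{eqn:Triangle} for the two triples $(a,b,x)$ and $(c,d,x)$.
So there are triangles with sides $(s-a,s-b,x)$ and $(s-c,s-d,x)$.
Join them along the side $x$ at the angle $\phi$, with the sides $s-a$ and $s-d$ adjacent.
Since $R$ interchanges $P$ with $Q$ and preserves $[a-d]^2$, it preserves the right hand side of \eqref{eqn:Hinge}.
Thus the resulting tetrahedron has sixth edge $y$.
This is $\bar\Delta$, and its angle at the edge $x$ is $\phi$.
The relabeling $F_1 \leftrightarrow K$, $F_2 \leftrightarrow L$ gives the statement for the edge $y$.
\end{proof}

\begin{lem}
\label{lem:Action}
$S(R\ell) = S(\ell)$ for all $\ell \in U$.
\end{lem}
\begin{proof}
By continuity we may assume $|a-b| \ne |c-d|$.
After interchanging $K$ with $L$ and $F_1$ with $F_2$ as needed, we have $a-b > |c-d|$.
Deform $\Delta$ as in Lemma \ref{lem:Collapse}.
In both $\Delta$ and $\bar\Delta$ only the lengths $x$ and $y$ vary, so by \eqref{eqn:Gradient} and part (1)
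\[
dS(\bar\Delta) = \phi\,dx + \psi\,dy = dS(\Delta).
\]
Thus $S(\bar\Delta) - S(\Delta)$ stays constant.
By part (1), $\bar\Delta$ also undergoes the deformation of Lemma \ref{lem:Collapse}, with the roles of $F_1$ and $F_2$ interchanged,
because $(s-b) - (s-a) = a-b$. Hence
\[
S(\bar\Delta) - S(\Delta) \to \pi\bigl((s-b) + (s-d)\bigr) - \pi(a+c) = 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Regge}, part (2)]
Take the gradient of both sides in Lemma \ref{lem:Action}.
By \eqref{eqn:Gradient} this gives $R^\top \theta(R\ell) = \theta(\ell)$.
As $R$ is orthogonal, $\theta(R\ell) = R\,\theta(\ell)$, which is the claim.
\end{proof}

\section{Volume}
\begin{proof}[Proof of Theorem \ref{thm:Regge}, part (3)]
By parts (1) and (2), Lemma \ref{lem:Action} reads
\[
\langle R\ell, R\theta \rangle - 2\kappa\Vol(\bar\Delta) = \langle \ell, \theta \rangle - 2\kappa\Vol(\Delta).
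\]
The two scalar products are equal, so the volumes are equal if $\kappa = \pm1$.

If $\kappa = 0$, let $A_K$ and $A_L$ be the areas of $F_1F_2K$ and $F_1F_2L$.
The height of $\Delta$ over the first of these faces is $\frac{2A_L}{x}\sin\phi$,
and $A_KA_L = \sqrt{PQ}$ by Heron's formula.
So $\Vol(\Delta) = \frac{2}{3x}\sqrt{PQ}\,\sin\phi$, and $R$ preserves each of $x$, $PQ$, and $\phi$.
\end{proof}

\section{Proof of the Schl\"afli formula}
\label{sec:Schlaefli}
The proof of Theorem \ref{thm:Regge} is complete.
To make it independent of the literature, we recall a standard argument for Theorem \ref{thm:Schlaefli};
for the Euclidean case compare \cite{Reg61}.

Realize the space as the unit sphere in $\R^4$, as $\R^3$, or as the unit hyperboloid in $\R^{3,1}$,
and let a dot denote the derivative along a smooth deformation of the tetrahedron.
Let $n_i$ be the outward unit normal of the face $T_i$.
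Let $\ell_{ij}$ and $\theta_{ij}$ be the length and the dihedral angle of the edge $T_i \cap T_j$,
and $\nu_{ij}$ the outward unit normal to this edge within $T_i$. Then
\[
\langle n_i, n_j \rangle = -\cos\theta_{ij}, \qquad n_j = -\cos\theta_{ij}\, n_i + \sin\theta_{ij}\, \nu_{ij}.
\]
Differentiating the first equation and using the second together with $\langle \dot n_i, n_i \rangle = 0$, we get
$\dot\theta_{ij} = \langle \dot n_i, \nu_{ij} \rangle + \langle \dot n_j, \nu_{ji} \rangle$.
On $T_i$ the Laplacian of the position vector $p$ equals $-2\kappa p$,
so the divergence theorem gives $\sum_{j \ne i} \ell_{ij}\nu_{ij} = -2\kappa\int_{T_i} p\,dA$. Therefore
\[
\sum_{i<j} \ell_{ij}\dot\theta_{ij}
= \sum_i \Bigl\langle \dot n_i, \sum_{j \ne i} \ell_{ij}\nu_{ij} \Bigr\rangle
= -2\kappa \sum_i \int_{T_i} \langle \dot n_i, p \rangle\, dA.
\]
For $\kappa = 0$ this vanishes.
For $\kappa = \pm1$ the plane of $T_i$ has the equation $\langle n_i, p \rangle = 0$,
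so $-\langle \dot n_i, p \rangle = \langle n_i, \dot p \rangle$ is its outward normal velocity,
and the right hand side equals $2\kappa\frac{d}{dt}\Vol$. \qed

\begin{thebibliography}{10}

\bibitem{AI19}
A.~Akopyan and I.~Izmestiev.
The Regge symmetry, confocal conics, and the Schl\"afli formula.
\emph{Bull. London Math. Soc.}, 51(5):765--775, 2019.

\bibitem{Boa07}
P.~Boalch.
Regge and Okamoto symmetries.
\emph{Comm. Math. Phys.}, 276:117--130, 2007.

\bibitem{Luo08}
F.~Luo.
Variational principles on triangulated surfaces.
arXiv:0803.4232, 2008.

\bibitem{Mil94}
J.~Milnor.
The Schl\"afli differential equality.
In \emph{Collected Papers, Vol.~1: Geometry}. Publish or Perish, Houston, 1994.

\bibitem{Moh03}
Y.~Mohanty.
The Regge symmetry is a scissors congruence in hyperbolic space.
\emph{Algebr. Geom. Topol.}, 3:1--31, 2003.

\bibitem{PR}
G.~Ponzano and T.~Regge.
Semiclassical limit of Racah coefficients.
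In \emph{Spectroscopic and Group Theoretical Methods in Physics}, pages 1--58. North-Holland, Amsterdam, 1968.

\bibitem{Reg61}
T.~Regge.
General relativity without coordinates.
\emph{Nuovo Cimento}, 19:558--571, 1961.

\bibitem{Rob99}
J.~Roberts.
Classical $6j$-symbols and the tetrahedron.
\emph{Geom. Topol.}, 3:21--66, 1999.

\bibitem{Rud19}
D.~Rudenko.
Rational elliptic surfaces and the trigonometry of tetrahedra.
arXiv:1908.01141, 2019.

\bibitem{TW05}
Y.~U. Taylor and C.~T. Woodward.
$6j$ symbols for $U_q(\mathfrak{sl}_2)$ and non-Euclidean tetrahedra.
\emph{Selecta Math. (N.S.)}, 11:539--571, 2005.

\end{thebibliography}

\end{document}
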